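\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\nin{\noindent}
\def\ms{\medskip}
\def\C{{\mathbf C}}
\def\N{{\mathbf N}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Hb{{\mathbf H}}
\def\Dc{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\Lc{{\mathcal L}}
\def\M{{\mathcal M}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\V{{\mathcal V}}
\def\G{\Gamma}
\def\la{\lambda}
\def\dd{\partial}
\def\tti{\widetilde{t}}
\def\vt{\widetilde{v}}
\def\Kt{\widetilde{\mathcal K}}
\def\inv{{\rm inv}}
\def\unip{{\rm unip}}
\def\Sch{{\rm Sch}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[N\'eron models along normal crossing divisors]{N\'eron models and the Zucker extension along normal crossing divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

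\begin{abstract}
Over a curve, Saito and Schnell obtained a Hausdorff N\'eron model of a family of intermediate Jacobians by repeatedly blowing up the Zucker extension. We extend their description to normal crossing divisors in any dimension and with any monodromy, and show that the first step already gives a Hausdorff space. We then give a necessary and sufficient condition for the Zucker extension itself to be Hausdorff, if the monodromy is unipotent or the divisor is smooth. We also show that in dimension three there need not be a smooth Hausdorff N\'eron model mapping to the Zucker extension.
\end{abstract}

\maketitle

\section*{Introduction}

\nin
Let $D$ be a divisor with normal crossings on a complex manifold $S$, and let $\Hb$ be a polarized variation of torsion-free integral Hodge structure of weight $-1$ on $S^*=S\setminus D$. We write $\Lc^{\ge0}$ and $\Lc^{>-1}$ for the Deligne extensions with residue eigenvalues in $[0,1)$ and $(-1,0]$. Let $\V$ be the vector bundle with sheaf of sections $\Lc^{\ge0}/F^0\Lc^{\ge0}$. The direct image of $\Hb_{\Z}$ to $S$ defines a subgroup $\G\subset\V$, and the Zucker extension [Zu] is
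$$J_S^Z(\Hb)=\V/\G.$$
For $k\ge0$, set
$$\F_k=\sum_{p=0}^kF_p\Dc_S\cdot F^p\Lc^{>-1},\quad
\V^{(k)}={\rm Specan}_S({\rm Sym}\,\F_k),\quad Y_k=\V^{(k)}/\G.$$
Then $Y_0=J_S^Z(\Hb)$, and for large $k$ we get the identity component $J_S^{\Sch}(\Hb)^0$ of the N\'eron model of Schnell [Sch], see (2.1). Analytic spaces and manifolds are not assumed Hausdorff in this paper.

If $\dim S=1$, this is the tower studied by Saito and Schnell [SS]. They show that each $Y_k$ is open in a blow-up of $Y_{k-1}$ along a smooth center, determine its image in $Y_0$, and prove that it is Hausdorff for $k\ge1$. They leave open whether $Y_1$ can be used in several variables ([SS], Remark~2.8). For $Y_0$ there are examples which are not Hausdorff ([Sa2], 3.5), but we know of no earlier criterion, even over a curve. Theorems~1--3 below extend the three theorems of [SS]. Theorem~4, the main result, treats the remaining case $k=0$.

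Fix $s\in D$ and coordinates at $s$ with $D=\{t_1\cdots t_n=0\}$. Let $T_j$ be the monodromy around $D_j=\{t_j=0\}$, let $N_j$ be the logarithm of its unipotent part, and set $N=\sum_jN_j$. Let $H$ be the limit mixed Hodge structure, defined by a unipotent base change. We denote by $H^{\inv}\subset H^{\unip}\subset H$ the parts on which all the $T_j$ are trivial, respectively unipotent. For $0\ne I\in\N^n$, set
$$J(I)=\{j\mid I_j>0\},\quad
d_I=\dim F^{|I|}\Bigl(H_{\C}\big/\Ker\prod_{j\in J(I)}(T_j-1)\Bigr).$$

\ms\nin
{\bf Theorem~1.} {\it Near $s$, the space $\V^{(k)}$ is defined in $\V^{(k-1)}\times\prod_{|I|=k}\C^{d_I}$ by equations
$$t_j\,\xi_{I,\nu}=x_{I,\nu,j}\qquad(|I|=k,\ 1\le\nu\le d_I,\ j\in J(I)).$$
Here the $\xi_{I,\nu}$ are the coordinates of $\C^{d_I}$, and the $x_{I,\nu,j}$ are fiberwise linear functions on $\V^{(k-1)}$, which for fixed $I,j$ are linearly independent on the fiber over $s$. In particular:

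{\rm(i)} $Y_1$ is a fiber product of $n$ complex manifolds over $Y_0$. The $j$-th one is obtained by blowing up a smooth center of codimension $d_{e_j}+1$ contained in $Y_0|_{D_j}$ and removing the strict transform of $Y_0|_{D_j}$.

{\rm(ii)} $Y_k=J_S^{\Sch}(\Hb)^0$ near $s$ if and only if $F^{k+1}(H/H^{\inv})_{\C}=0$.}

\ms\nin
{\bf Theorem~2.} {\it For every $k\ge1$, the fiber $Y_{k,s}$ has the same image as $H^{\inv}_{\C}$ in the quotient $H^{\unip}_{\C}/(F^0H^{\unip}_{\C}+H^{\inv}_{\Z})$ of $Y_{0,s}$. If the local monodromies are unipotent, the image of $Y_k\to Y_0$ is therefore the identity component of the N\'eron model of {\rm[GGK2], [BPS]}.}

\ms\nin
{\bf Theorem~3.} {\it The Zucker extension $Y_0$ is a complex Lie group over $S$, and distinct points of the image of $Y_1$ have disjoint neighborhoods in $Y_0$. For every $k\ge1$, $Y_k$ is a Hausdorff analytic space, and admissible normal functions with vanishing local cohomology classes extend to sections of $Y_k$.}

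\ms
We say that $Y_0$ is {\it Hausdorff over} $s$ if distinct points of $Y_{0,s}$ have disjoint neighborhoods in $Y_0$. So $Y_0$ is Hausdorff if and only if this holds for all $s\in D$. Set
$$\Phi=\Ker(H^{\inv}_{\C}\to\V_s).$$
This is a subspace of $F^0H^{\inv}_{\C}$, and is equal to it if the $T_j$ are unipotent.

\ms\nin
{\bf Theorem~4.} {\it Assume that the $T_j$ are unipotent, or that $D$ is smooth at $s$. Then $J_S^Z(\Hb)$ is Hausdorff over $s$ if and only if
$$\bigl\{h\in H^{\unip}_{\Q}\bigm|Nh\in\Phi+\overline{\Phi}\bigr\}=H^{\inv}_{\Q}.\leqno({\rm C})$$}

\nin
{\bf Corollary.} {\it Over a disk, and for any monodromy, the Zucker extension is Hausdorff if and only if $NH^{\unip}_{\Q}\cap(\Phi+\overline\Phi)=0$. In any dimension, if the $T_j$ are unipotent and $H$ is of Hodge--Tate type, it is Hausdorff over $s$ if and only if $\Ker N=\bigcap_j\Ker N_j$.}

\ms
For the second assertion note that $H^{\inv}$ has negative weights, so that $\Phi=0$.

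As an illustration, take the degenerations of mirror quintic type in [GGK1]. The Zucker extension is Hausdorff for the types ${\rm I}$ and ${\rm II}_1$, and is not Hausdorff for ${\rm II}_2$. So the blow-up made in [SS] for type ${\rm I}$ is not needed for separation. Next take a large complex structure limit of Calabi--Yau threefolds with $n=h^{2,1}$ parameters. Here $H$ is of Hodge--Tate type, $\dim\Ker N=n$ and $\dim H^{\inv}=1$. So the Zucker extension is Hausdorff over this point exactly when $n=1$.

We obtain no criterion at a singular point of $D$ with non-unipotent monodromy. There (C) is still necessary, but Remark~3.1 shows that it is not sufficient. The singularities of $Y_1$ cannot be avoided either, see Proposition~3.2.

\ms
We now indicate what was known and what is borrowed. The first assertion of Theorem~3 was proved by Saito [Sa2], [Sa3] for smooth $D$. The normal crossing case is raised in [Sa3], Remark~2.12. Schnell [Sch] proved that the last space of the tower is Hausdorff, for any boundary. His estimate uses derivatives of all orders. Kato, Nakayama and Usui [KNU] construct Hausdorff logarithmic N\'eron models using the strong topology, which is finer than the induced topology of Theorem~3. Theorem~1 is related to the compatibility of the Hodge filtration with the $V$-filtrations in [Sa1], Section~3, but we prove it directly. Our use of sequences and of the normal form of the period map follows [CDK] and [Sch]. The reduction to Hermite interpolation goes back to [Sa3], 2.5, where it is applied near $\Ker N$. For Theorem~4 we have to control the accumulation points of $\G$ in the whole fiber.

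Section~1 collects facts on degenerations and two lemmas of linear algebra. The theorems are proved in Section~2. Section~3 contains the counterexamples.

\section{Preliminaries}

\nin
{\bf 1.1.~Limit mixed Hodge structure.}
We work on a small polydisk with center $s=0$. Write $t_j=e^{2\pi iz_j}$ and $y_j={\rm Im}\,z_j$ for $j\le n$, and set $N_z=\sum z_jN_j$, $N_y=\sum y_jN_j$. We regard $H$ as the space of multivalued flat sections, with polarization $Q$. The $T_j$ are quasi-unipotent, and are normalized so that the Hodge filtration satisfies $F(z+e_j)=T_jF(z)$. (The other coordinates are omitted from the notation.) Choose $m$ such that the semisimple parts satisfy $T_{j,{\rm ss}}^m=1$. The unipotent base change has coordinates $\tti_j=e^{2\pi iz_j/m}$ for $j\le n$ and $\tti_j=t_j$ for $j>n$.

We use the following results of [Sd], [CK1]. The filtration $e^{-N_z}F(z)$ is holomorphic in $\tti$, with value $F$ at $0$. For $J\subset\{1,\dots,n\}$, the monodromy filtration of $\sum_{j\in J}y_jN_j$ is independent of the $y_j>0$. If $W$ is the monodromy filtration of $N$ centered at $-1$, then $(H,W,F)$ is a mixed Hodge structure polarized by $N$. The $N_j$ are morphisms of type $(-1,-1)$, and the $T_{j,{\rm ss}}$ are automorphisms. In particular
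$$A:=\textstyle\bigcap_j\Ker N_j$$
has negative weights. Recall that $F^0\cap\overline{F^0}=0$ in a mixed Hodge structure with negative weights.

Let $I^{p,q}$ be Deligne's bigrading, and let $\pi$ be the projection onto $H^-=\bigoplus_{p<0}I^{p,q}$ along $F^0$. It preserves every mixed Hodge substructure, and induces the analogous projection on every subquotient.

\ms\nin
{\bf 1.2.~Frames.}
Let $\mathfrak g$ be the Lie algebra of ${\rm Aut}(H_{\C},Q)$. There is a unique holomorphic function $g=g(\tti)$ with values in $\exp\bigl(\bigoplus_{p<0}\mathfrak g^{p,q}\bigr)$ such that $F(z)=e^{N_z}gF$. We have $g(0)=1$, and the substitution $z\mapsto z+e_j$ conjugates $g$ by $T_{j,{\rm ss}}$. Moreover, as in [CK2],
$$g\ \hbox{commutes with}\ N_j\ \hbox{on}\ \{\tti_j=0\}.\leqno(1.2.1)$$
Indeed, $g^{-1}N_jg-N_j$ lies there in $F^{-1}\mathfrak g$ by transversality, and it also lies in $\bigoplus_{p\le-2}\mathfrak g^{p,q}$.

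The sections $\vt=e^{N_z}gv$ ($v\in H_{\C}$) trivialize the Deligne extension $\Kt$ on the covering, together with its Hodge filtration. For $\alpha\in\Q^n$, let $H_\alpha\subset H_{\C}$ be the subspace on which $T_{j,{\rm ss}}=e^{2\pi i\alpha_j}$ for all $j$. The sections $t^\alpha\vt$ ($v\in H_\alpha$) are single-valued. They trivialize $(\Lc^{\ge0},F)$ if $\alpha$ runs over $[0,1)^n$, and $(\Lc^{>-1},F)$ if $\alpha$ runs over $(-1,0]^n$. The sheaf $\K:=\Lc^{>-1}$ consists of the Galois invariant sections of $(\tti_1\cdots\tti_n)^{1-m}\Kt$.

We obtain in this way $\V=S\times H^-$. If the point of $\V$ defined by $h\in H$ at $z$ has coordinate $c=\sum c_\alpha$, then
$$\textstyle\sum_{\alpha\in[0,1)^n}t^\alpha c_\alpha=b(h):=\pi g^{-1}u,\quad\hbox{where}\quad u=e^{-N_z}h.\leqno(1.2.2)$$
For a point of $\V_s$, we call $c_0$ its {\it unipotent part}. The value at $s$ of $h\in H^{\inv}_{\C}$ has unipotent part $\pi h$. Let $X_s\subset\V_s$ be the subspace of points whose unipotent part lies in $H^{\inv}_{\C}$. It contains $\G_s$.

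\ms\nin
{\bf 1.3.~Sequences and norms.}
A {\it test sequence} is a sequence of pairs $(z,h)$ such that $t\to0$, the real parts of the $z_j$ are bounded, and $h$ stays in a fixed lattice of $H_{\Q}$. The index of the sequence is suppressed. Limits and the symbols $O$, $o$, $\asymp$ refer to it, and we pass to subsequences freely. We write $b=b(h)$ and $u$ as in (1.2.2). After a small perturbation of the points, all coordinates $t_j$ are nonzero. Setting $T_j=1$ for $j>n$, we then treat all of them as boundary coordinates in the estimates.

We may assume that $y_1\ge\dots\ge y_n$, and that each ratio $y_j/y_{j+1}$ is bounded or tends to $\infty$, where $y_{n+1}=1$. Let $E$ be the set of $j$ for which it tends to $\infty$. Then $n\in E$. Let $W^j$ be the monodromy filtration of $N_1+\dots+N_j$ centered at $0$. It is a filtration by rational mixed Hodge substructures of $H$. Fix a norm $|\cdot|$ on $H_{\C}$. The norm estimates ([CKS], Theorem~5.21; [Ka], Theorem~3.4.1) say that the $W^j$ ($j\in E$) have a common splitting $H_{\C}=\bigoplus_{l\in\Z^E}H^l$, and that the Hodge norm at $z$ is uniformly equivalent to
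$$\|v\|=\sum_l\omega_l\,|v^l|,\qquad\omega_l=\prod_{j\in E}(y_j/y_{j+1})^{l_j/2}.$$
We also use the norm
$$|v|_y=\sum_{I\in\N^n}y^I|N^Iv|,\qquad N^I=\textstyle\prod_jN_j^{I_j}.$$

\ms\nin
{\bf Lemma~1.4.} {\it For a test sequence we have
$$\|b-\pi u\|=o(\|h\|),\qquad|b-\pi u|_y=o(|h|_y),\leqno(1.4.1)$$
$$\|h\|=O(\|b\|),\qquad\|h\|=O(\|\pi u\|).\leqno(1.4.2)$$}

\nin
{\it Proof.}
The operator $N_j$ preserves all the $W^r$, and lowers $W^r$ by $2$ for $r\ge j$. So $y_jN_j$ is bounded for $\|\cdot\|$, and it is clearly bounded for $|\cdot|_y$. Hence $e^{\pm N_z}$ is bounded for both norms. So is $\pi$, because it preserves the $W^r$, and $N^I\pi v$ is the image of $N^Iv$ under a fixed projection.

Setting the variables equal to zero one after another, we write $g^{\pm1}-1=\sum_j\tti_j\gamma_j$, where $\gamma_j$ is holomorphic and, by (1.2.1), commutes with $N_1,\dots,N_{j-1}$. In particular $\gamma_j$ preserves $W^r$ for $r<j$. Since $y_r\le y_j$ for $r\ge j$, both operator norms of $\gamma_j$ are bounded by a constant times a power of $y_j$. Thus $g^{\pm1}-1\to0$ for both operator norms. This gives (1.4.1).

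As $h$ is real and the weight is $-1$, the Hodge norm of $h$ is $\sqrt2$ times its distance from $F^0(z)$. Since $h\equiv e^{N_z}gb$ modulo $F^0(z)$, we get $\|h\|=O(\|b\|)$. The last estimate follows from this and (1.4.1).

\ms\nin
{\bf Lemma~1.5.} {\it Assume $\Ker N=A$. Then for all $y\in\R_{>0}^n$ and $k\ge0$
$$\Ker N_y^k=\bigcap_{|I|=k}\Ker N^I,\qquad\Img N_y^k=\sum_{|I|=k}\Img N^I,\leqno(1.5.1)$$
and there is a constant $M$, independent of $y$ and $v\in H_{\C}$, such that
$$y^I|N^Iv|\le M\,|N_y^{|I|}v|.\leqno(1.5.2)$$}

\nin
{\it Proof.}
The dimension of $\Ker N_y$ is determined by $W$, so $\Ker N_y=A$. If $N_y^{k+1}v=0$, then $N_y^kN_jv=0$ for all $j$. This gives the first equality by induction, and the second follows by taking orthogonal complements for $Q$.

Since the $N_j$ commute, it suffices to prove (1.5.2) for $|I|=1$. Deligne's bigrading identifies $H_{\C}$ with $\Gr^WH_{\C}$ compatibly with the $N_j$. Let $P_k\subset\Gr^W_{k-1}H_{\C}$ be the primitive part for $N$. All $N_j$ vanish on $P_0$. For $k\ge1$ and $v\in P_k$, (1.5.1) gives a unique $a_jv\in\Gr^W_{k-1}H_{\C}$ with $N_jv=Na_jv$. It lies in $P_k$, since $N^{k+1}a_jv=N^kN_jv=0$. The endomorphism $a_j$ of the Hodge structure $P_k$ is self-adjoint for the Hodge metric given by $Q(\cdot,N^k\cdot)$, because $N$ and $N_j$ are both skew for $Q$. The operator $a_y=\sum y_ja_j$ is invertible for $y\in\R_{>0}^n$, and is the identity for $y=(1,\dots,1)$. So it is always positive definite, and the $a_j$ are semipositive. By the Lefschetz decomposition it remains to show that $y_ja_ja_y^{-1}$ is bounded.

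For this we use an argument known from weighted least squares, see [BT]. Write each $a_j$ as a sum of matrices $f_\nu f_\nu^*$ with column vectors $f_\nu$. Then $a_y=\sum_\nu\eta_\nu f_\nu f_\nu^*$, where each $\eta_\nu$ is one of the $y_j$. For a fixed vector $w$, the Cauchy--Binet formula gives
$$1+\eta_\nu f_\nu^*a_y^{-1}w=\frac{\det(a_y+\eta_\nu wf_\nu^*)}{\det a_y}
=\frac{\sum_B\eta_B\,\delta'_B\,\overline{\delta_B}}{\sum_B\eta_B\,|\delta_B|^2}.$$
Here the $\delta_B$ are the maximal minors of the matrix with columns $f_\mu$, the $\delta'_B$ are those obtained on replacing $f_\nu$ by $f_\nu+w$, and $\eta_B=\prod_{\mu\in B}\eta_\mu$. The right side is bounded independently of $y$, and the assertion follows.

\ms
For a vector $\phi$ and $k\ge1$, consider the real polynomial
$$P_{\phi,k}(w)=\bigl(\phi\,(w-i)^k+\overline\phi\,(w+i)^k\bigr)/k!.$$

\nin
{\bf Lemma~1.6.} {\it Let $B_0\supset B'_0\supset B_1\supset B'_1\supset\cdots$ be real mixed Hodge structures such that $B_k$ has weights $\le-k-1$. Let $C_k\subset B_k$ be substructures with $C_k\cap B'_k=0$ and $C_0=0$, and let $c_k\in C_k$ be real. Let $P(w)$ be a real polynomial such that for all $k\ge0$ the derivative $P^{(k)}$ has coefficients in $B_k$ and
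$$P^{(k)}(-i)\in c_k+F^{-k}B'_k.$$
Then $c_k=\phi_k+\overline{\phi_k}$ with $\phi_k\in F^0C_k$, and $P=\sum_{k\ge1}P_{\phi_k,k}$.}

\ms\nin
{\it Proof.}
Let $R$ be a real polynomial of degree $\le d$ with coefficients in a mixed Hodge structure of weights $\le-d-1$. We first show that $R=0$ in each of the following cases:

(a) $R^{(k)}(-i)\in F^{-k}$ for all $k$;

(b) $R^{(k)}(-i)\in F^{-k}$ for $k<d$, and $R(-i)=0$.

\nin
By induction on the weight filtration we may assume that the structure is pure. In case (a) the component $R^{p,q}$ vanishes to order at least $-p$ at $-i$ and, by conjugation, to order at least $-q$ at $i$. In case (b) the orders are at least $\max(1,\min(d,-p))$ and $\max(1,\min(d,-q))$. Their sum exceeds $d$ in both cases, so $R^{p,q}=0$.

Now suppose that $P$ has coefficients in $B_d$ and that $c_k=0$ for $k<d$. This holds for $d=0$. If $d\ge1$, let $R$ be the class of $P$ modulo $B'_d$. It has degree $\le d$, and $R^{(d)}$ is the class of $c_d$. Put
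$$\phi=d!\,(-2i)^{-d}R(-i)\in F^0(B_d/B'_d).$$
Then $R=P_{\phi,d}$ by (b), so $c_d\equiv\phi+\overline\phi$. In $B_d/(B'_d+C_d)$ we get $\phi=-\overline\phi\in F^0\cap\overline{F^0}=0$. Since $C_d$ embeds in $B_d/B'_d$, the vector $\phi$ comes from some $\phi_d\in F^0C_d$, and $c_d=\phi_d+\overline{\phi_d}$. As $F^0C_d\subset F^{-k}B'_k$ for $k<d$, the polynomial $P-P_{\phi_d,d}$ satisfies the hypotheses with $c_d$ replaced by $0$.

So we may assume $c_d=0$, which is automatic for $d=0$. Then (a) applies to the class of $P$ modulo $B_{d+1}$. Hence $P$ has coefficients in $B_{d+1}$, and we conclude by induction on $d$.

\section{Proof of the main theorems}

\nin
{\bf 2.1.~The spaces $Y_k$.}
For a flat section $h\in H^{\inv}_{\C}$ and $w\in\K$, the function $Q(h,\dd^Iw)=\dd^IQ(h,w)$ is holomorphic. So $h$ defines a section of every $\V^{(k)}$. This gives the embeddings $\G\subset\V^{(k)}$, compatible with the maps $\V^{(k)}\to\V^{(k-1)}$. The polarization identifies $\V^{(0)}$ with $\V$.

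Let $(\M,F)$ underlie the Hodge module with strict support $S$ extending $\Hb$. Then $F_0\M=\bigcup_k\F_k$ by [Sa1], 3.20. So $Y_k=J_S^{\Sch}(\Hb)^0$ for large $k$, by the definition in [Sch].

Put $\theta_j=t_j\dd_j$. For a subset $J\subset\{1,\dots,n\}$, we denote by $\dd_J,\theta_J,t_J,N_J$ the products over $j\in J$, and we set $D_J=\bigcap_{j\in J}D_j$. A differential operator can be written with its coefficients on the right, and $\dd_jF^p\K\subset F^{p-1}\K$ for $j>n$. Hence
$$\F_k=\sum_{I\in\N^n,\,|I|\le k}\dd^IF^{|I|}\K\ \subset\ \Pc_k:=\sum_{I\in\N^n,\,|I|\le k}t^{-I}\K.$$
Laurent expansion gives
$$\Pc_k/\Pc_{k-1}=\bigoplus_{|I|=k}t^{-I}\K|_{D_{J(I)}},\leqno(2.1.1)$$
where $\Pc_{-1}=0$. The image of a section of $\Pc_k$ in this sum will be called its {\it polar part}.

\ms\nin
{\bf Lemma~2.2.} {\it Let $\beta\in(-1,0]^n$, and let $v\in F^pH_\beta$ be annihilated by $\prod_{j\in J}(T_j-1)$. Then
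$$\dd_J(t^\beta\vt)\in\sum_{K\subsetneq J}\dd_KF^{p-|J|+|K|}\K.$$}

\nin
{\it Proof.}
Assume first that the monodromy is unipotent. For $w\in\K$ we have
$$N_Kw|_{D_K}=0\ \Longrightarrow\ \dd_Kw\in\textstyle\sum_{K'\subsetneq K}\dd_{K'}\K.\leqno(2.2.1)$$
Indeed, such a $w$ is a sum of terms $t_jw'$ with $j\in K$, and of holomorphic multiples of sections $e^{N_z}v'$ with $N_Kv'=0$. For the former we use $\dd_jt_j\K\subset\K$. For the latter we use $\dd_K(e^{N_z}v')=0$ and the Leibniz rule.

Set $q=p-|J|$. The section $\sigma=\dd_J\vt$ lies in $F^q$ on $S^*$. By (1.2.1) and (2.2.1) it has the form $\sum_{K\subsetneq J}\dd_Kw_K$ with $w_K\in\K$. Let $e$ be the largest cardinality of a set $K$ that occurs. The polar part of $\sigma\in\Pc_e$ shows that $N_Kw_K|_{D_K}$ lies in $F^q$ for $|K|=e$. In the trivialization of (1.2), the restriction of $N_K$ to $D_K$ is constant, and it is a morphism of mixed Hodge structures of type $(-e,-e)$. By strictness there are $w'_K\in F^{q+e}\K$ with $N_K(w_K-w'_K)|_{D_K}=0$. We subtract the $\dd_Kw'_K$ from $\sigma$ and apply (2.2.1). This lowers $e$, and the assertion follows by induction.

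In general let $J'=\{j\in J\mid\beta_j=0\}$. The hypothesis means that $N_{J'}v=0$. Apply the unipotent case to $J'$ on the covering, and multiply by $t^\beta\,\tti_{J'}$. We get
$$\theta_{J'}(t^\beta\vt)=\sum_{K\subsetneq J'}\theta_Kw_K,\qquad
w_K\in t^\beta\,\tti_{J'\setminus K}\,F^{p-|J'|+|K|}\Kt.$$
After averaging over the Galois group, $w_K\in t_{J'\setminus K}F^{p-|J'|+|K|}\K$. It remains to divide by $t_{J'}$ and to apply $\dd_{J\setminus J'}$.

\ms\nin
{\bf 2.3.~Proof of Theorem~1.}
Let $|I|=k$ and $J=J(I)$. Let $L$ be the kernel of $\prod_{j\in J}(T_j-1)$. Choose in each $F^kH_\beta$ a basis of a complement of $L\cap F^kH_\beta$, and let $w_{I,\nu}$ ($1\le\nu\le d_I$) be the corresponding sections $t^\beta\vt$ of $F^k\K$. The map $\dd^I:F^k\K\to\F_k/\F_{k-1}$ is $\Oc$-linear. By Lemma~2.2 it annihilates $t^\beta\vt$ for $v\in L\cap F^kH_\beta$. So the sections $\xi_{I,\nu}=\dd^Iw_{I,\nu}$ generate $\F_k/\F_{k-1}$. For $j\in J$ we have
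$$x_{I,\nu,j}:=t_j\xi_{I,\nu}=\dd^{I-e_j}(\theta_j-I_j+1)w_{I,\nu}\in\F_{k-1}.\leqno(2.3.1)$$

By (1.2.1), $\theta_j$ acts on $t^\beta\Kt/t^\beta\tti_j\Kt$ as $\beta_j+N_j/2\pi i$. So $t^I\dd^I$ acts on the fiber $\K(0)=\bigoplus_\beta H_\beta$ by a matrix which is triangular for the partial order of the $\beta$, with diagonal blocks
$$\prod_{j\in J}\ \prod_{0\le r<I_j}(\beta_j-r+N_j/2\pi i).$$
The kernel of this block is $L\cap H_\beta$. Hence, for fixed $I$, the $t^I\xi_{I,\nu}$ are linearly independent in $\K(0)$. Taking polar parts, we conclude that
$$\F_k/\F_{k-1}=\bigoplus_{|I|=k}\ \bigoplus_\nu\ \Oc_{D_{J(I)}}\,\xi_{I,\nu}.$$
So (2.3.1) is a complete set of relations for $\F_k$ over $\F_{k-1}$, which gives the equations of $\V^{(k)}$. For fixed $I,j$, the polar parts of the $x_{I,\nu,j}\in\Pc_{k-1}$ are independent at $0$ for the same reason. So the $x_{I,\nu,j}$ are independent in the fiber of $\F_{k-1}$.

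For $k=1$ and fixed $j$, the equations $t_j\xi_{e_j,\nu}=x_{e_j,\nu,j}$ define one chart of the blow-up of $\V$ along the submanifold $\{t_j=0,\ x_{e_j,\nu,j}=0\ \hbox{for all}\ \nu\}$. This chart is the complement of the strict transform of $\{t_j=0\}$. The center is stable under $\G$, since $\G$ lifts to $\V^{(1)}$. As $\V\to Y_0$ is a local isomorphism by (2.6) below, we get (i). Finally, $d_I=0$ for all $|I|>k$ if and only if $F^{k+1}\subset H^{\inv}_{\C}$, which gives (ii).

\ms\nin
{\bf 2.4.~Proof of Theorem~2.}
The image contains that of $H^{\inv}_{\C}$ by (2.1). Conversely, a point of $\V^{(k)}_s$ is a linear form on the fiber of $\F_k$ at $s$. For $k\ge1$ it vanishes on $t_j\dd_j\vt$ for all $v\in F^1H^{\unip}_{\C}$. By (1.2.1), the difference $2\pi i\,\theta_j\vt-\widetilde{N_jv}$ is an invariant section of $\tti_jF^0\Kt$, so it lies in $t_jF^0\K$. Hence the unipotent part $c_0\in H^-$ of the image of our point in $\V_s$ satisfies $Q(c_0,N_jF^1)=0$. This means $N_jc_0\in F^{-1}$. But $N_jc_0\in\bigoplus_{p\le-2}I^{p,q}$, so $N_jc_0=0$. Thus
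$$\Img(\V^{(k)}_s\to\V_s)\subset X_s\qquad(k\ge1),\leqno(2.4.1)$$
and the first assertion is proved. The second follows, since in the unipotent case the identity component in [BPS] is the union of the images of the $H^{\inv}_{\C}$.

\ms\nin
{\bf Proposition~2.5.} {\it If a test sequence satisfies $b\to b_\infty\in A_{\C}$, then along a subsequence $h$ is constant and lies in $A$.}

\ms\nin
{\it Proof.}
We may assume that all ratios $\omega_l/\omega_{l'}$ converge in $[0,\infty]$. Let $\la_1,\dots,\la_e$ represent the orders of growth of the $\omega_l$ with $H^l\ne0$, numbered so that $\la_r=o(\la_{r+1})$. Set $U_0=0$ and
$$U_r=\bigoplus_{\omega_l=O(\la_r)}H^l=\sum_{\omega_l=O(\la_r)}\ \bigcap_{j\in E}W^j_{l_j}.$$
The second expression shows that $U_r$ is a rational mixed Hodge substructure. Since $y_n\to\infty$, lowering $l_n$ lowers the order of growth of $\omega_l$. Therefore $N_jU_r\subset U_{r-1}$, and each of the above intersections has pure image in $G=U_r/U_{r-1}$. So $G$ is a direct sum of pure rational Hodge structures.

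We assume $h\in U_r$ and argue by induction on $r$, the case $r=0$ being trivial. Since $\pi u\in U_r$, Lemma~1.4 gives
$$\|h\|=O(\|\pi u\|),\qquad\|\pi u\|\le\sum_{\omega_l=O(\la_r)}\omega_l\,|b^l|+o(\|h\|).\leqno(2.5.1)$$
Hence $\|h\|=O(\la_r)$. The class $[h]\in G$ is then bounded and lies in a lattice, so we may assume it constant. By (1.4.1), $\|b-\pi u\|=o(\la_r)$, and so $b-\pi u\to0$ modulo $U_{r-1}$. Since $[u]=[h]$, we get
$$b_\infty\in U_r,\qquad[b_\infty]=\pi[h].$$
If $\pi[h]=0$, then $b_\infty\in U_{r-1}$, and (2.5.1) gives $\|h\|=o(\la_r)$. Thus
$$\pi[h]=0\ \Longrightarrow\ [h]=0.\leqno(2.5.2)$$

Write $[h]=h^-+h^+$, where $h^-$ has weights $<0$ and $h^+$ has weights $\ge0$. The image $G'$ of $A\cap U_r$ in $G$ has negative weights and contains $\pi[h]$. So $\pi h^+=0$. Moreover the class of $h^-$ in $G/G'$ is rational, has negative weights and lies in $F^0$, so it vanishes. Choose $h'\in A_{\Q}\cap U_r$ with class $h^-$. Then $(z,h-h')$ is a test sequence with $b(h-h')\to b_\infty-\pi h'\in A_{\C}$, and $[h-h']=h^+$. Applying (2.5.2) to it, we get $h-h'\in U_{r-1}$. The assertion now follows from the inductive hypothesis.

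\ms\nin
{\bf 2.6.~Proof of Theorem~3.}
Suppose that a sequence of points of $\G$ converges to $p\in X_s$. We claim:
$$\hbox{Almost all of them lie on the section given by one $h\in H^{\inv}_{\Z}$, and $h(s)=p$.}\leqno(2.6.1)$$
Such an $h$ is determined by $p$, so it suffices to prove this for a subsequence. Each point is the value of a germ of an integral flat section. Moving it slightly along this germ, we get a test sequence. By (1.2.2), $b$ tends to the unipotent part of $p$. By Proposition~2.5 we may assume that $h\in A$ is constant, and then $\pi h\in H^{\inv}_{\C}$. So the real vector $(T_{j,{\rm ss}}-1)h$ lies in $F^0A$, and must vanish. This proves the claim.

For $p=0$, (2.6.1) says that the zero section is open in $\G$. Hence the open maps $\V^{(k)}\to Y_k$ are locally injective for all $k\ge0$. The transition maps between the resulting charts are translations by local sections of $\G$. So the $Y_k$ are analytic spaces, and $Y_0$ is a complex Lie group over $S$.

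The classes of two points $p_1,p_2\in\V^{(k)}_s$ have disjoint neighborhoods in $Y_k$ if and only if $p_1-p_2$ is not in the closure of $\G$. By (2.6.1), $X_s\cap\overline\G=\G_s$. In view of (2.4.1), this proves the assertion on the image of $Y_1$. If $k\ge1$ and a sequence in $\G$ converges in $\V^{(k)}$, then (2.6.1) applies to its image in $\V$. So the sequence eventually lies on one section of $\G$, and so does its limit. Hence $Y_k$ is Hausdorff.

Finally, admissible normal functions with vanishing local classes extend to sections of $J_S^{\Sch}(\Hb)^0$ by [Sch], and this space maps to $Y_k$. Theorem~3 follows.

\ms
The next proposition deals with accumulation points outside $X_s$.

\ms\nin
{\bf Proposition~2.7.} {\it Assume $\Ker N=A$, and consider a test sequence with $b$ bounded and $Nh\ne0$. Then there is $I\ne0$ such that, along a subsequence, $N^Ih$ is constant and
$$N^Ih=\phi+\overline\phi\quad\hbox{with}\quad0\ne\phi\in F^0A.$$
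If only one $N_j$ is nonzero, then $I=de_j$ for some $d$, and $y_j^{-d}u\to(-2i)^d\phi/d!$.}

\ms\nin
{\it Proof.}
We may assume that the set of $I$ with $N^Ih\ne0$ is constant, and that all ratios $y^I/y^{I'}$ converge in $[0,\infty]$. Set
$$\la=\max\{y^I\mid N^Ih\ne0\},\qquad\mu=|h|_y.$$
Then $\la\to\infty$, and $\la=O(\mu)$ because $h$ lies in a lattice. Call $I$ {\it low}, {\it critical} or {\it high} according as $y^I/\la$ tends to $0$, to a positive number $\kappa_I$, or to $\infty$. If $I$ is not low, then every $I+e_j$ is high. If $I$ is high, then $N^I$ annihilates $h$, and hence also $u$ and $\pi u$.

Set $A_k=A\cap\Img N^k$. This has weights $\le-k-1$. If $v$ is a sequence with $|v|_y$ bounded, then $N_y^kv$ is bounded and $N_jN_y^kv=O(1/y_j)$. So by (1.5.1) the limit points of $N_y^kv$ lie in $A_k$.

\ms
{\it Step 1: $\mu\asymp\la$.}
Otherwise we may assume $\la=o(\mu)$, and that
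$$P(w)=\lim\mu^{-1}e^{wN_y}h$$
exists. This is a real polynomial, and it is nonzero by (1.5.2). Its derivative $P^{(k)}$ has coefficients in $A_k$. Since the real part of $z$ is bounded and the $N_j$ vanish on $A$, we have $P^{(k)}(-i)=\lim\mu^{-1}N_y^ku$. By (1.4.1),
$$|\pi u|_y\le\sum_{I\ {\rm not\ high}}y^I|N^Ib|+o(\mu)=o(\mu).$$
As $N_y^k(u-\pi u)\in F^{-k}$, we get $P^{(k)}(-i)\in F^{-k}A_k$. Lemma~1.6 with $B_k=B'_k=A_k$ and $C_k=0$ gives $P=0$, a contradiction.

\ms
{\it Step 2: the limit polynomial.}
By Step~1, $v_I=N^Ih$ is bounded for critical $I$. So we may assume that these vectors are constant. They are not all zero. Let $h^0$ be one fixed term of the sequence $h$. For critical $I$ we have $N^Iu=v_I$, since $v_I\in A$. Thus $u-h^0$ is annihilated by $N^I$ unless $I$ is low, and the same holds for $\pi(u-h^0)$. By (1.4.1),
$$|\pi(u-h^0)|_y\le\sum_{I\ {\rm low}}y^I|N^I(b-\pi h^0)|+o(\la)=o(\la).\leqno(2.7.1)$$
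Passing to a subsequence, we now define
$$P(w)=\lim\la^{-1}e^{wN_y}h,\quad c_k=\lim\la^{-1}N_y^kh^0,\quad f_k=\lim\la^{-1}N_y^k(u-h^0).$$
Then $P$ and the $c_k$ are real. The vectors $c_k,f_k$ and the coefficients of $P^{(k)}$ lie in $A_k$. As in Step~1, $P^{(k)}(-i)=c_k+f_k$, and (2.7.1) gives $f_k\in F^{-k}$.

\ms
{\it Step 3: separation of the orders of growth.}
For $|I|=k$, the rule $N_y^kv\mapsto y^IN^Iv$ defines by (1.5.1) an endomorphism of the real mixed Hodge structure $\Img N^k$, which preserves $A_k$. It is bounded by (1.5.2), so we may assume that it converges to an endomorphism $\rho_I$ with the same properties. We have
$$\sum_{|I|=k}\frac{k!}{I!}\,\rho_I=1\ \ \hbox{on}\ A_k,\qquad
\rho_I=\sum_j\rho_{I+e_j}\ \ \hbox{on}\ A_{k+1}.\leqno(2.7.2)$$
Define $B_k$, $B'_k$ and $C_k$ as the common kernels in $A_k$ of the $\rho_I$ with $|I|=k$, where $I$ is respectively high, not low, and not critical. By (2.7.2), $C_k\cap B'_k=0$ and $B_{k+1}\subset B'_k$. Also $C_0=0$, because $I=0$ is low.

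If $N_y^kv$ converges, then $\rho_I(\lim N_y^kv)=\lim y^IN^Iv$. It follows that $P^{(k)}$ has coefficients in $B_k$, that $f_k\in B'_k$ and $c_k\in C_k$, and that $\rho_Ic_k=\kappa_Iv_I$ for critical $I$. So Lemma~1.6 applies, and $c_k=\phi_k+\overline{\phi_k}$ with $\phi_k\in F^0C_k$. Take a critical $I$ with $v_I\ne0$, and put $\phi=\kappa_I^{-1}\rho_I\phi_{|I|}$. This proves the first assertion.

If only $N_j$ is nonzero, then $\la=y_j^d$ with $I=de_j$. So $c_k=0$ for $k\ne d$, and $\phi=\phi_d$. By Lemma~1.6, $P=P_{\phi,d}$, and $\la^{-1}u\to P(-i)=(-2i)^d\phi/d!$.

\ms\nin
{\bf 2.8.~Proof of Theorem~4.}
As in (2.6), $Y_0$ is Hausdorff over $s$ if and only if $\overline\G\cap\V_s=\G_s$. The sections $e^{N_z}v$ with $v\in H^{\unip}_{\C}$ belong to $\Lc^{\ge0}$. They define a holomorphic family of linear maps
$$\varepsilon_t:H^{\unip}_{\C}\to\V_t.$$
The point defined by $h\in H^{\unip}$ at $z$ is $\varepsilon_t(e^{-N_z}h)$, and $\Phi=H^{\inv}_{\C}\cap\Ker\varepsilon_0$.

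\ms
{\it Necessity.} This part needs no hypothesis on $D$ or on the monodromy. If (C) fails, there is an integral $h\in H^{\unip}\setminus H^{\inv}$ with $Nh=\phi+\overline\phi$ and $\phi\in\Phi$. For $r\in\N$, choose $h_r\in H^{\inv}_{\Z}$ at bounded distance from the real vector $ir(\phi-\overline\phi)$. Take $z_j=ir$ for $j\le n$, and $t_j=0$ for $j>n$. Then
$$e^{-N_z}(h-h_r)=h+\bigl(ir(\phi-\overline\phi)-h_r\bigr)-2ir\phi.$$
Since $\varepsilon_t(\phi)=O(e^{-2\pi r})$, the corresponding points of $\G$ are bounded, and accumulate at some $p\in\V_s$. None of the $h-h_r$ is invariant. So $p\notin X_s$ by (2.6.1), and in particular $p\notin\G_s$.

\ms
{\it Sufficiency.} Assume (C), and let $p\in\overline\G\cap\V_s$. Take an integral test sequence whose points converge to $p$. Then $b$ is bounded. Suppose that $h\in H^{\inv}$ along a subsequence. Since $b=\pi g^{-1}h$ with $g\to1$, and $\pi$ is injective on $H^{\inv}_{\R}$, this subsequence is bounded. So we may take it constant, and $p\in\G_s$. It remains to derive a contradiction if $h\notin H^{\inv}$ for all terms.

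Assume that the $T_j$ are unipotent. Then $A=H^{\inv}$ and $\Phi=F^0A$, and (C) implies $\Ker N=A$. Proposition~2.7 gives a nonzero rational vector $N^Ih\in\Phi+\overline\Phi$ with $I\ne0$. By (1.5.1) it lies in $NH_{\Q}$. This contradicts (C).

Assume now that $D=\{t_1=0\}$. Then $N=N_1$ and $\Ker N=A$, and the norms $\|\cdot\|$ and $|\cdot|$ differ at most by a power of $y_1$. By (1.4.2), $h$ and $u$ grow at most like a power of $y_1$. Let $h'$ be the component of $h$ in the sum of the $H_\alpha$ other than $H^{\unip}_{\C}$. It stays in a fixed rational lattice. The corresponding component of $b$ is $O(|\tti_1|)$ by (1.2.2). Moreover $g$ differs by $O(|\tti_1|)$ from an operator commuting with $T_{1,{\rm ss}}$. So $b(h')$ decays exponentially in $y_1$. By (1.4.2) the same holds for $h'$, and hence $h'=0$ eventually.

Thus $h\in H^{\unip}$ and $Nh\ne0$. By Proposition~2.7,
$$0\ne N^dh=\phi+\overline\phi,\qquad y_1^{-d}u\to(-2i)^d\phi/d!,$$
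with $d\ge1$ and $\phi\in A_{\C}\cap H^{\unip}_{\C}=H^{\inv}_{\C}$. Since $\varepsilon_t(u)$ is bounded, we get $\varepsilon_0(\phi)=0$, that is, $\phi\in\Phi$. So $N^{d-1}h$ violates (C). This completes the proof of Theorem~4.

\ms\nin
{\bf Remark~2.9.}
A torsion normal function is represented by a multivalued section of $\frac1r\G$ for some $r$. By (2.6.1) for $\frac1r\Hb_{\Z}$, its representatives accumulate at a point of $X_s$ only if one of them is invariant, that is, only if its local class at $s$ vanishes. So for $k\ge1$ the Hausdorff property survives when translates of $Y_k$ by torsion normal functions are glued as in [SS], (2.1.4).

\section{Remarks about the hypotheses}

\nin
We show here that Theorem~4 fails without its hypothesis, and that the smoothness of the Hausdorff models of [SS] does not extend to all dimensions.

\ms\nin
{\bf Remark~3.1.}
Condition (C) is not sufficient at a crossing with non-unipotent monodromy. Take $\Z^3$ with basis $e_1,e_2,e_3$ and quadratic form $x_1^2+x_2^2-x_3^2$. Set $f=e_1+ie_2$ and
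$$\omega=f+2\tau e_3+\tau^2\overline f\qquad(|\tau|<1).$$
Then $F^0=\C\omega$ and $F^{-1}=\omega^\perp$ define a polarizable variation of weight $-2$. By means of the involution $e_3\mapsto-e_3$, it descends to the punctured disk with coordinate $t_2=\tau^2$. Its Deligne extension $\mathcal A$, with residue eigenvalues in $[0,1)$, has the frame $f,\overline f,\tau e_3$.

Let $\Hb$ be the tensor product with the variation of weight $1$ on $\Z\oplus\Z w$ given by $F^1=\C(w-z_1)$. Elements of $H$ are polynomials $P(w)$ of degree $\le1$, and $P$ defines the point
$$(P(z_1),P')\in\V=(\mathcal A/F^0)\oplus(\mathcal A/F^{-1}).$$
The space $H^{\inv}_{\C}$ consists of the constants in $\C f+\C\overline f$. The fiber of $F^0\mathcal A$ at $0$ is spanned by the class of $f+2(\tau e_3)$, so $\Phi=0$. Since $N=N_1$, condition (C) holds at the origin.

For a positive integer $r$, take $z_1=ir$, $\tau=1/(4ir)$ and $P=2e_1w-2re_2+e_3$. Then
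$$P(z_1)=2ir\,\omega-2ir\tau^2\overline f,\qquad P'=f+\overline f.$$
These points of $\G$ converge to $(0,\overline f)$ as $r\to\infty$. The second component is nonzero, so the limit is not in $\G$. Hence $Y_0$ is not Hausdorff over the origin.

On the other hand, it is always sufficient that (C) hold after the unipotent base change. Indeed, the unipotent part of any $p\in\overline\G\cap\V_s$ then lies in $\pi A_{\Z}$ by Theorem~4. So $p\in X_s$, and (2.6.1) applies.

\ms
By a {\it smooth model} we mean a Hausdorff commutative complex Lie group $G$ over $S$ with connected fibers, together with a homomorphism $G\to J_S^Z(\Hb)$ which is an isomorphism over $S^*$. We also require that, over every open subset of $S$, admissible normal functions with vanishing local classes extend to sections of $G$.

\ms\nin
{\bf Proposition~3.2.} {\it A smooth model exists if $\dim S\le2$. There is a nilpotent orbit of rank $8$ in three variables which has no smooth model on any neighborhood of the origin.}

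\ms\nin
{\it Proof.}
If $\dim S\le2$, we use a reflexive sheaf, as suggested in [SS]. The dual $\F_1^\vee$ is locally free. Its total space $\V'$ maps to $\V^{(1)}$ and has the same local sections. So $\V'/\G$ is a smooth model by the argument of (2.6).

The second assertion uses a variation of the kind considered in [SS], Remark~3.3. Take the variation of weight $-1$ given by the abelian surfaces with period matrix
$$Z=\begin{pmatrix}z_1+z_3&z_3\\z_3&z_2+z_3\end{pmatrix},$$
and tensor it with the Hodge structure $\Z[i]$ of type $(1,-1),(-1,1)$. Then $\V=S\times\C^2\times\C^2$, and over $S^*$
$$\G=\{(c-Za,a)\mid a,c\in\Z[i]^2\}.$$
Put $\ell_1(a)=a_1$, $\ell_2(a)=a_2$ and $\ell_3(a)=a_1+a_2$.

Suppose that $G$ is a smooth model. Its Lie algebra is a locally free subsheaf $\E\subset\Oc^2\oplus\Oc^2$, with equality on $S^*$. The exponential map of $G$ is a surjective local isomorphism. Let $s\in D_j$ be a smooth point of $D$, and let $v$ be a complex flat section which is invariant near $s$. For each $\zeta\in\C$, the section $\zeta v$ defines an admissible normal function with vanishing local classes. It extends to $G$, so $\zeta v\in\E_s+\G_s$. Since $\G_s$ is countable, we get $v\in\E_s$. These sections $v$ generate the subbundle $\{\ell_j(a)=0\}$. Hence, along the part of $D_j$ where $D$ is smooth, $\E$ is defined by the condition $\ell_j(a)\in(t_j^{k_j})$ for some $k_j\ge0$.

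We have $k_j\ge1$. Otherwise the kernel of the exponential map would be, near $s$, a closed subset of $\V$ lying between $\G|_{S^*}$ and $\G$. Then $\G$ would be closed there. This contradicts Theorem~4, because $\Img N_j$ is a nonzero rational substructure of $H^{\inv}$ of type $(0,-2),(-2,0)$.

A locally free subsheaf is determined by its restriction to the complement of a subset of codimension two. Therefore
$$\E=\Oc^2\oplus\{a\in\Oc^2\mid\ell_j(a)\in(t_j^{k_j})\ \hbox{for}\ j=1,2,3\}.$$
The second summand is isomorphic to the module of relations among $t_1^{k_1},t_2^{k_2},t_3^{k_3}$. It is not free at the origin, since $\Oc/(t_1^{k_1},t_2^{k_2},t_3^{k_3})$ has projective dimension $3$. This contradiction proves the proposition.

\end{document}
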